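\documentclass[a4paper,10pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,booktabs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\hh}{\mathbb{H}}
\newcommand{\oo}{\mathbb{O}}
\newcommand{\kk}{\mathbb{K}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\dq}{\mathbb{DH}}
\newcommand{\sh}{\mathbb{SH}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\End}{\operatorname{End}}

\title{\bf Zeros of slice functions over arbitrary\\ real alternative *-algebras}
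\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gentili, Stoppato and Trinci characterized the zeros of slice functions over the dual quaternions, noting that no such characterization was available over general real alternative *-algebras. We give one for every such algebra of finite dimension. A slice function has a zero on a given ``sphere'' exactly when a certain real linear system is solvable. Its zeros there form an explicitly parametrized vector bundle over a product of manifolds from a short list. We also determine the algebras over which every nonzero slice regular function on a slice domain has zeros on a locally finite family of spheres only: they are those containing no copy of the split quaternions. For these algebras we find exactly which sets are zero sets. Finally, we classify the associative algebras over which a function and its conjugate always have zeros on the same spheres.
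\end{abstract}

{\small\tableofcontents}

\section{Introduction}

Slice regular functions were introduced over the quaternions in~\cite{GS}. They were extended in~\cite{GP} to any real alternative *-algebra $A$, together with the larger class of slice functions. Their domains are unions of ``spheres'' $\s_x=\alpha+\beta\s_A$, where $\s_A$ is the set of imaginary units of $A$. Over a division algebra, and more generally for the admissible functions of~\cite{GP}, the zero set $V(f)$ meets each $\s_x$ in no point, in one point, or in all points.

Zero divisors change this picture. When the spherical derivative $f'_s(x)$ is a zero divisor and one zero $y\in\s_x$ is known, \cite[Theorem 4.1]{GPS} reduces the search for the others to the equation $(y'-y)f'_s(x)=0$ on $\s_x$. This leaves two questions: whether a zero exists, and what the solution set looks like. Gentili, Stoppato and Trinci treated the dual quaternions $\dq$. They proved that $V(f)\cap\s_x$ is empty, a point, an affine plane or the whole of $\s_x$, and that the conjugate function $f^c$ has zeros of the same kind~\cite[Theorem 5.2]{GST}. Mongodi~\cite{Mo} studied associative algebras by means of complex geometry, and found equations for the existence of a zero in matrix algebras with orthogonal imaginary units. Bisi and Winkelmann~\cite[Theorem 15.1]{BW} realized as zero sets the sets they call adapted, which are modelled on the zero sets of admissible functions. They also discussed the converse when the stem function takes an invertible value~\cite[Proposition 16.3]{BW}.

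The main result of this work, Theorem~\ref{thm:main}, answers both questions for every slice function over every finite-dimensional real alternative *-algebra. The algebra need not be associative or semisimple, and the involution is arbitrary. The quadratic equation defining $\s_A$ can be dropped from the existence problem, which becomes linear. When it is not empty, $V(f)\cap\s_x$ is a vector bundle over $\s_B$, where $B$ is a semisimple *-algebra computed from $f$ and $x$. The point, the plane and the sphere of~\cite{GST} are the three such bundles that occur over $\dq$.

The paper is arranged as follows. Section~\ref{sec:algebras} lists the manifolds $\s_B$ and proves two lemmas about them. Section~\ref{sec:functions} recalls slice functions. Section~\ref{sec:ann} constructs the algebra $B$, and Section~\ref{sec:zeros} proves the main theorem. The statement of~\cite{GST} about $f^c$ fails in general; Section~\ref{sec:conj} finds all associative algebras over which $f$ and $f^c$ have zeros on the same spheres. Section~\ref{sec:regular} turns to slice regular functions. It characterizes their zero sets on slice domains whenever $A$ contains no copy of the split quaternions, and shows how discreteness fails otherwise. The factorization of motion polynomials, also considered in~\cite{GST} and developed in~\cite{LSSS}, is not addressed here.

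\section{Alternative *-algebras}\label{sec:algebras}

Throughout, $A$ is a finite-dimensional real alternative algebra with unit $1\ne0$ and with a real linear involutive antiautomorphism $y\mapsto y^c$. For a subspace $M$, we write $M^-=\{y\in M:y^c=-y\}$ for the set of its \emph{skew} elements. A \emph{projection} is an idempotent $p$ with $p^c=p$. As usual in the theory, we assume that
\[\s_A:=\{J\in A^-: J^2=-1\}\]
is not empty. The same notation is used for other *-algebras, with $\s_{\{0\}}=\{0\}$. Subalgebras need not contain the unit of $A$, and manifolds may have components of different dimensions.

\subsection{Basic facts}

Set $\lambda_x(y)=xy$ and $x\circ y=xy+yx$. We use the following classical facts, see~\cite{Sch,ZSSS}.
\begin{itemize}
\item Any two elements generate an associative subalgebra (Artin's theorem), and
\begin{equation}\label{eq:moufang}
\lambda_{x^k}=\lambda_x^k,\qquad \lambda_{x\circ y}=\lambda_x\lambda_y+\lambda_y\lambda_x,\qquad\lambda_{xyx}=\lambda_x\lambda_y\lambda_x .
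\end{equation}
Products of invertible elements are invertible, and $(yx)x^{-1}=y$.
\item If $p$ is idempotent and $e=1-p$, then $pAp$ and $eAe$ are subalgebras that annihilate each other.
\item A product of ideals is an ideal. The largest nil ideal $\rad A$ is nilpotent. The quotient $A_{ss}:=A/\rad A$ is a product of simple algebras. Each of these is either $M_n(\kk)$ with $\kk\in\{\rr,\cc,\hh\}$, or an octonion algebra over $\rr$ or $\cc$.
\end{itemize}

Let $\kappa$ denote the standard conjugation of an octonion algebra. In Section~\ref{sec:regular} we need a property of the complex octonions $\oo_\cc$, see~\cite{BS}.
\begin{itemize}
\item[(O)] Let $d,d'\ne0$ have norm zero. Then $d\,\oo_\cc$ and $\oo_\cc d$ are maximal isotropic subspaces. They are the kernels of left and of right multiplication by $\kappa(d)$, respectively. Moreover, $d'\oo_\cc\cap\oo_\cc d\ne0$, while $d\,\oo_\cc=d'\oo_\cc$ only if $d'\in\cc d$.
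\end{itemize}

We endow $A$ with the symmetric form $\langle x,y\rangle=\tr(\lambda_x\lambda_y)$. The next lemma is the classical trace criterion for the radical of a Jordan algebra, in the form we need.

\begin{lemma}\label{lem:trace}
Let $M\subseteq A$ be a subspace closed under squaring, and let $R=M\cap M^\perp$. If $y\in A$ and $y\circ M\subseteq M$, then $y\circ R\subseteq R$. All elements of $R$ are nilpotent. If $M$ is a subalgebra, then $R=\rad M$.
\end{lemma}

\begin{proof}
The first claim follows from $\langle y\circ r,m\rangle=\langle r,y\circ m\rangle$, a consequence of~\eqref{eq:moufang}. For $r\in R$ and $k\ge2$ we have $\tr\lambda_r^k=\langle r,r^{k-1}\rangle=0$, so $r$ is nilpotent.

Conversely, let $R'\subseteq M$ be a subspace of nilpotent elements with $M\circ R'\subseteq R'$. Then $2\langle r,m\rangle=\tr\lambda_{r\circ m}=0$ for $r\in R'$ and $m\in M$, so $R'\subseteq R$. If $M$ is a subalgebra, this gives $\rad M\subseteq R$. The same argument shows that the image of $R$ in a simple factor of $M/\rad M$ lies in the kernel of the trace form of that factor. That form is a positive multiple of the real part of the usual matrix or octonion trace form, so it is nondegenerate. Hence $R\subseteq\rad M$.
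\end{proof}

\subsection{Imaginary units}

Let $u\in A^-$ and $n=1+u^2$. If $\lambda_n$ has spectral radius less than $1$, we set
\begin{equation}\label{eq:rho}
\rho(u):=u(1-n)^{-1/2}=u+\tfrac12un+\tfrac38un^2+\cdots .
\end{equation}
This is a variant of the matrix sign function. Clearly $\rho(u)\in\s_A$, and $\rho(u)=u$ for $u\in\s_A$. All square roots below are given by binomial series. For unipotent elements these are finite sums.

A semisimple *-algebra $B$ is a product of *-simple ones $C$, and $\s_B$ is the product of the sets $\s_C$. An associative *-simple algebra is of one of two kinds, see~\cite{KMRT}. It is either $\End_\kk(V)$ with the adjoint involution of a nondegenerate form on $V$, or $M_n(\kk)\times M_n(\kk)^{op}$ with the exchange involution. The resulting sets $\s_C$ are classical symmetric spaces, listed in Table~\ref{tab}. For positive definite forms they also appear in~\cite{Mo}.

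\begin{table}[ht]
\centering
\begin{tabular}{rlll}
\toprule
&$C$&form or involution&$\s_C$\\
\midrule
1&$M_{2k+2l}(\rr)$&symmetric, signature $(2k,2l)$&$O(2k,2l)/U(k,l)$\\
2&$M_{2n}(\rr)$&alternating&$\bigsqcup_{k+l=n}Sp(2n,\rr)/U(k,l)$\\
3&$M_{2n}(\cc)$&symmetric&$O(2n,\cc)/GL_n(\cc)$\\
4&$M_{2n}(\cc)$&alternating&$Sp(2n,\cc)/GL_n(\cc)$\\
5&$M_{k+l}(\cc)$&Hermitian, signature $(k,l)$&$\bigsqcup_{r,s}U(k,l)/(U(r,s)\times U(k-r,l-s))$\\
6&$M_{k+l}(\hh)$&Hermitian, signature $(k,l)$&$Sp(k,l)/U(k,l)$\\
7&$M_n(\hh)$&skew-Hermitian&$\bigsqcup_{k+l=n}SO^*(2n)/U(k,l)$\\
8&$M_{2n}(\rr)^2$&exchange&$GL_{2n}(\rr)/GL_n(\cc)$\\
9&$M_n(\cc)^2$&exchange&$\bigsqcup_{k+l=n}GL_n(\cc)/(GL_k(\cc)\times GL_l(\cc))$\\
10&$M_n(\hh)^2$&exchange&$GL_n(\hh)/GL_n(\cc)$\\
11&octonionic&any&a quadric, possibly with two extra points\\
\bottomrule
\end{tabular}
\caption{The *-simple algebras that have imaginary units.}\label{tab}
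\end{table}

Let us justify the table. In rows 1--7, an imaginary unit is an isometry $J$ of $V$ with $J^2=-1$. In rows 1 and 2 it turns $V$ into a complex Hermitian space. In rows 3 and 4 its eigenspaces are complementary isotropic subspaces, and in row 5 they are orthogonal complements. In rows 6 and 7, the space $V$ and its form are obtained by extension of scalars from the complex Hermitian or skew-Hermitian space $\{v:Jv=vi\}$. In rows 8--10, the imaginary units are the pairs $(J,-J)$ with $J^2=-1$. In particular, $\s_C$ is empty in exactly three associative cases:
\begin{equation}\label{eq:parity}
\begin{gathered}
\text{real symmetric forms with an odd index of inertia;}\\
\text{complex symmetric forms of odd rank;}\qquad M_n(\rr)^2\text{ with $n$ odd.}
\end{gathered}
\end{equation}

In row 11, $C$ is an octonion algebra or a product of two exchanged copies of one. Its involution is $\kappa\theta$, where $\theta$ is a real automorphism with $\theta^2=1$. The fixed algebra $C^\theta$ is a quaternion or octonion algebra over $\rr$ or $\cc$. A square root of $-1$ in an octonion algebra is either central, or pure of norm $1$. Thus $\s_C$ is the quadric of pure elements of norm $1$ in $C^\theta$, together with zero or two central elements. This quadric is $S^2$, $S^6$, the complexification of one of these, or the real quadric of signature $(1,2)$ or $(3,4)$.

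The following cancellation property will make the existence problem linear.

\begin{lemma}\label{lem:cancel}
Let $p\in A$ be a projection and let $e=1-p$. If $eAe$ has an imaginary unit, then so does $(pAp)_{ss}$.
\end{lemma}

\begin{proof}
Let $C$ be a *-simple factor of $A_{ss}$, and keep the names $p,e$ for their images in $C$. The algebras $pCp$ are semisimple, and $pAp$ maps onto their product with nil kernel. So this product is $(pAp)_{ss}$, and it suffices to show that $\s_{pCp}\ne\emptyset$. We know that $\s_C$ and $\s_{eCe}$ are not empty, and we may assume $p\ne0,1$.

If $C$ is associative, then $pCp$ and $eCe$ are of the same type as $C$. Their matrix sizes add up to that of $C$. So do their indices of inertia, when defined, because $V=pV\perp eV$. Hence $pCp$ is not in the list~\eqref{eq:parity}. If $C$ is octonionic, then $pCp$ and $eCe$ are both *-isomorphic to the center of $C$.
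\end{proof}

Let $\sh$ be the *-algebra of split quaternions, that is, $M_2(\rr)$ with the adjugate as involution.

\begin{lemma}\label{lem:split}
If $\s_{A_{ss}}$ is not compact, then $A$ has a *-subalgebra isomorphic to $\sh$.
\end{lemma}

\begin{proof}
Choose a *-simple factor $C$ of $A_{ss}$ with $\s_C$ not compact. We first embed $\sh$ in $C$. The algebra $\sh$ acts, compatibly with adjoints, on the real symplectic plane. It also acts so on itself, endowed with the determinant, a form of signature $(2,2)$.

In rows 1--4 and 7, noncompactness implies that $V$ has a nondegenerate subspace $W$ obtained from one of these two spaces by extension of scalars. In rows 5 and 6, $V$ contains a hyperbolic plane $W$. Over $\cc$, its form is $i$ times the sesquilinear extension of the symplectic form; over $\hh$, we extend scalars once more. In all these cases $\sh\subseteq\End(W)\subseteq C$. In rows 8--10 the matrices have size at least $2$, and we use the map $y\mapsto(y,y^c)$ on $\sh$. In row 11, $C^\theta$ is split, so it contains $\sh$.

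Thus $A_{ss}$ contains a projection $q'\neq0$ and anticommuting skew elements $J',v'\in q'A_{ss}q'$ with $v'^2=-J'^2=q'$. A suitable polynomial in a self-adjoint lift of $q'$ is a projection $q\in A$ lifting $q'$. We now work in $qAq$. Applying $\rho$ to a skew lift of $J'$ gives an imaginary unit $J$. Take a skew lift $v$ of $v'$. Replace it by $\frac12(v+JvJ)$, which anticommutes with $J$, and then by $v(v^2)^{-1/2}$. Now $q,J,v,Jv$ span a copy of $\sh$.
\end{proof}

\section{Slice functions}\label{sec:functions}

We recall the definitions of~\cite{GP}. Let $A_\cc=A+\iota A$ be the complexification of $A$, with $\overline{a+\iota b}=a-\iota b$ and $(a+\iota b)^c=a^c+\iota b^c$. Let $D\subseteq\cc=\rr+\iota\rr$ be invariant under conjugation, and set
\[\Omega=\Omega_D=\{\alpha+\beta J:\alpha+\iota\beta\in D,\ J\in\s_A\}.\]
A \emph{stem function} is a map $F=F_1+\iota F_2:D\to A_\cc$ with $F(\bar z)=\overline{F(z)}$. It induces the \emph{slice function}
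\[f:\Omega\to A,\qquad f(\alpha+\beta J)=F_1(z)+JF_2(z),\quad z=\alpha+\iota\beta .\]
The \emph{conjugate} $f^c$ is induced by $F^c$. The function $f$ is \emph{slice regular} if $D$ is open and $F$ is holomorphic; polynomials $\sum x^ka_k$ are examples. The set $\Omega$ is a \emph{slice domain} if $D$ is open, connected and meets $\rr$.

For $x=\alpha+\beta J$ we put $\s_x=\alpha+\beta\s_A$. If $\beta\neq0$, the \emph{spherical value} and \emph{spherical derivative} are $f^\circ_s(x)=F_1(z)$ and $f'_s(x)=\beta^{-1}F_2(z)$.

\begin{definition}
For $w=a+\iota b\in A_\cc$, we set
\begin{align*}
Z(w)&:=\{J\in\s_A:a+Jb=0\},\\
L(w)&:=\{u\in A^-:ua=b,\ ub=-a\}=\{u\in A^-:(u+\iota)w=0\}.
\end{align*}
\end{definition}

The zero set $V(f)$ of $f$ then satisfies $V(f)\cap\s_x=\alpha+\beta Z(F(z))$. At a nonreal point $z$, every $w$ occurs as $F(z)$ for a polynomial of degree at most one.

\begin{remark}\label{rmk:ZL}
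If $Jb=-a$, then $Ja=-J(Jb)=b$. Hence $Z(w)=L(w)\cap\s_A$. If $u\in L(w)$, then $(1+u^2)a=(1+u^2)b=0$. By~\eqref{eq:moufang} and~\eqref{eq:rho}, it follows that $\rho(u)\in Z(w)$ whenever $\rho(u)$ is defined.
\end{remark}

\section{The annihilator and its semisimple part}\label{sec:ann}

In this section we fix $w=a+\iota b\in A_\cc$ and attach a semisimple *-algebra to it.

\begin{definition}
The \emph{annihilator} of $w$ and its \emph{radical} are the subspaces
\[\fa:=\{v\in A:va=vb=v^ca=v^cb=0\},\qquad\fr:=\fa\cap\fa^\perp .\]
\end{definition}

Without associativity, $\fa$ need not be a subalgebra. However, \eqref{eq:moufang} shows that $vyv\in\fa$ for all $v\in\fa$ and $y\in A$. In particular, $\fa$ is closed under squaring. For $u\in L(w)$, the same identities give $u\circ\fa\subseteq\fa$ and $1+u^2\in\fa$, and clearly $L(w)=u+\fa^-$. By Lemma~\ref{lem:trace}, the elements of $\fr$ are nilpotent and
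\begin{equation}\label{eq:ideal}
y\circ\fr\subseteq\fr\qquad\text{for all }y\in\fa\cup L(w).
\end{equation}

\begin{definition}
Choose a projection $p\in\fa$, possibly zero, for which $\lambda_p$ has maximal rank, and let $e=1-p$. The \emph{semisimple part} of $\fa$ is the *-algebra $B:=(pAp)_{ss}$. We let $\pi:A\to B$ be the linear map sending $y$ to the class of $pyp$.
\end{definition}

\begin{proposition}\label{prop:ann}
Every self-adjoint element of $\fa\cap eAe$ is nilpotent. The restriction of $\pi$ to $\fa$ is surjective, and its kernel is $\fr$.
\end{proposition}

\begin{proof}
Suppose that a self-adjoint $h\in\fa\cap eAe$ is not nilpotent. Then $h\rr[h]$ contains a nonzero idempotent $q$, which is a projection in $\fa\cap eAe$. So $p+q$ is a projection in $\fa$ with $\tr\lambda_{p+q}>\tr\lambda_p$, against the choice of $p$.

The skew elements of $\fa\cap eAe$ are nilpotent as well, because their squares are self-adjoint. Hence $\tr\lambda_y=0$ for all $y\in\fa\cap eAe$. For $v\in\fa$ we have $eve=v-p\circ v+pvp\in\fa$, so
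\begin{equation}\label{eq:tr0}
\tr(\lambda_e\lambda_v\lambda_e)=0\qquad\text{for all }v\in\fa .
\end{equation}
Write $\lambda_v=\left(\begin{smallmatrix}P&Q\\R&S\end{smallmatrix}\right)$ with respect to the decomposition $A=pA\oplus eA$. Applying~\eqref{eq:tr0} to $(eve)^2$ and to $v^2$, we find $\tr S^2=0$ and $\tr(RQ+S^2)=0$. Therefore
\[\langle v,v\rangle=\tr P^2+2\tr(RQ)+\tr S^2=\tr P^2=\langle pvp,pvp\rangle .\]
By polarization, $\langle v,v'\rangle=\langle pvp,pv'p\rangle$ for $v,v'\in\fa$. Since $pAp\subseteq\fa$, the map $v\mapsto pvp$ sends $\fa$ onto $pAp$. Thus $v\in\fr$ if, and only if, $pvp$ is orthogonal to $pAp$. By Lemma~\ref{lem:trace}, this means $pvp\in\rad(pAp)$.
\end{proof}

For $v\in\fa$, the proposition gives $v-pvp\in\fr$, whence $\pi(v^2)=\pi(v)^2$. So $\pi$ identifies $\fa/\fr$ with $B$, respecting squares and conjugation. In particular, $\s_B$ does not depend on the choice of $p$.

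\begin{proposition}\label{prop:reduce}
Let $u\in L(w)$. Then:
\begin{enumerate}
\item $eue\in L(w)$;
\item $\s_B\ne\emptyset$;
\item $1+u^2\in\fr$ if, and only if, $\pi(u)\in\s_B$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $u_0=eue$. The first claim follows from $\lambda_{u_0}=\lambda_e\lambda_u\lambda_e$, since $ea=a$ and $eb=b$.

The element $e+u_0^2=(1+u_0^2)-p$ is self-adjoint and lies in $\fa\cap eAe$, so it is nilpotent. Formula~\eqref{eq:rho}, applied to $u_0$ in the algebra $eAe$, gives an imaginary unit of $eAe$. Lemma~\ref{lem:cancel} now proves the second claim.

Finally, put $u_1=pup\in\fa$ and $r=u-u_0-u_1$. Then $r\in\fa$ and $\pi(r)=0$, so $r\in\fr$. Since $u_0\circ u_1=0$,
\[u^2=u_0^2+u_1^2+(u_0+u_1)\circ r+r^2 .\]
The last two terms lie in $\fr$ by~\eqref{eq:ideal}, and $\pi(u_0^2)=0$. Hence $\pi(1+u^2)=1_B+\pi(u)^2$. As $1+u^2\in\fa$ and $\pi(u)$ is skew, the third claim follows from Proposition~\ref{prop:ann}.
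\end{proof}

\section{Zeros of slice functions}\label{sec:zeros}

We can now describe the zeros of any slice function on any sphere.

\begin{theorem}\label{thm:main}
Let $f:\Omega\to A$ be a slice function and let $\s_x=\alpha+\beta\s_A\subseteq\Omega$, with $\beta>0$. Put $a=f^\circ_s(x)$ and $b=\beta f'_s(x)$, and let $\fr$ and $B$ be associated with $w=a+\iota b$ as in Section~\ref{sec:ann}.
\begin{enumerate}
\item The function $f$ has a zero in $\s_x$ if, and only if, the real linear system
\[u^c=-u,\qquad ua=b,\qquad ub=-a\]
has a solution $u\in A$.
\item In that case there is a polynomial map $\s_B\to\s_A$, $K\mapsto J_K$, such that
\[\mathcal E=\{(K,v)\in\s_B\times\fr^-:J_Kv=-vJ_K\}\]
is a vector bundle over $\s_B$ and
\[\mathcal E\longrightarrow V(f)\cap\s_x,\qquad(K,v)\longmapsto\alpha+\beta\left(J_K\sqrt{1+v^2}+v\right)\]
is a bijection, polynomial in both directions. The base $\s_B$ is a point or a product of manifolds from Table~\ref{tab}.
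\item The set $V(f)\cap\s_x$ is a closed real analytic submanifold of $A$. Its tangent space at $\alpha+\beta J$ is
\[\{v\in A^-:Jv=-vJ,\ vf'_s(x)=0\}.\]
\end{enumerate}
\end{theorem}

\begin{proof}
Write $Z=Z(w)$ and $L=L(w)$. Since $Z\subseteq L$, we may assume $L\ne\emptyset$.

\emph{Step 1: existence.} By Proposition~\ref{prop:reduce}, there is $u_0\in L\cap eAe$. Choose a linear map $\sigma:B^-\to\fa^-$ with $\pi\sigma=\mathrm{id}$. For $K\in\s_B$, the element $u=u_0+\sigma(K)$ lies in $L$ and has $\pi(u)=K$. By Proposition~\ref{prop:reduce}, $n=1+u^2$ lies in $\fr$, so it is nilpotent. Thus
\[J_K:=\rho(u_0+\sigma(K))\]
depends polynomially on $K$, and it belongs to $Z$ by Remark~\ref{rmk:ZL}. Moreover $\pi(J_K)=K$, because $un^k=\frac12u\circ n^k\in\fr$ for $k\ge1$. Since $\s_B\ne\emptyset$, the first statement is proven.

\emph{Step 2: the bundle.} Let $J\in Z$. The identity $JvJ=v+\frac12J\circ(J\circ v)$ and~\eqref{eq:ideal} show that $v\mapsto JvJ$ preserves $\fr^-$. This map is an involution, whose fixed vectors are those anticommuting with $J$. Hence
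\[P_J(v):=\tfrac12(v+JvJ)\]
defines an idempotent operator on $\fr^-$. The fibers of $\mathcal E$ are the images of the operators $P_{J_K}$, which depend polynomially on $K$. So $\mathcal E$ is a vector bundle.

Let $(K,v)\in\mathcal E$, and put $J=J_K$ and $\Phi(K,v)=J\sqrt{1+v^2}+v$. We compute in the associative algebra generated by $J$ and $v$, where $v^2$ is central. The element $\Phi(K,v)$ is skew, and
\[\Phi(K,v)^2=-(1+v^2)+(Jv+vJ)\sqrt{1+v^2}+v^2=-1 .\]
Since $Jv^{2k}=\frac12J\circ v^{2k}\in\fr$ for $k\ge1$, we have $\Phi(K,v)\in J+\fr^-\subseteq L$. Therefore $I=\Phi(K,v)$ lies in $Z$. We recover $(K,v)$ from $I$ by the polynomial formulae
\begin{equation}\label{eq:inverse}
K=\pi(I),\qquad v=P_{J_K}(I-J_K).
\end{equation}

\emph{Step 3: surjectivity.} Let $I\in Z$ be arbitrary. By Proposition~\ref{prop:reduce}, $K=\pi(I)$ lies in $\s_B$. Put $J=J_K$. Then $I-J\in\fa^-$ and $\pi(I-J)=0$, so $I-J\in\fr^-$. Thus~\eqref{eq:inverse} defines a point $(K,v)$ of $\mathcal E$, and $I=J+v'+v$ with $v'\in\fr^-$ commuting with $J$.

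We compute in the associative algebra generated by $I$ and $J$. The part of the equation $I^2=-1$ that commutes with $J$ reads $(J+v')^2+v^2=-1$. Write $J+v'=Jg$, where $g=1-Jv'$. Then $g$ is unipotent and $g^2=1+v^2$. Hence $g=\sqrt{1+v^2}$ and $I=\Phi(K,v)$. This proves the second statement.

\emph{Step 4: smoothness.} By Remark~\ref{rmk:ZL}, $\rho$ is a real analytic retraction onto $Z$ of an open neighborhood of $Z$ in the affine space $L$. The image of such a retraction is a submanifold, whose tangent space at $J$ is the image of $d\rho_J$. By~\eqref{eq:rho},
\[d\rho_J(v)=v+\tfrac12J(J\circ v)=\tfrac12(v+JvJ).\]
So the tangent space is $\{v\in\fa^-:J\circ v=0\}$. Finally, if $J\circ v=0$ and $vb=0$, then $va=-v(Jb)=J(vb)=0$. This gives the stated formula.
\end{proof}

Every product of manifolds from Table~\ref{tab} does occur as a base: take $A$ semisimple and $f(x)=x^2+1$. On the other hand, the short list of cases in~\cite{GST} has a counterpart over every local algebra.

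\begin{corollary}
Suppose that $A_{ss}$ is a division algebra. Then $V(f)\cap\s_x$ is empty, or equal to $\s_x$, or polynomially isomorphic to a real vector space.
\end{corollary}

\begin{proof}
The only idempotents of $A$ are $0$ and $1$. If $p=1$, then $w=0$. If $p=0$, then $\s_B$ is a point.
\end{proof}

We end the section with three examples.

\begin{example}
Let $A=\dq=\hh+\epsilon\hh$, and suppose $Z(w)\neq\emptyset$. If $b$ is invertible, then $\fa=0$ and the zero is unique. If $0\ne b\in\epsilon\hh$, then $\fa=\fr=\epsilon\hh$ and $B=0$. Here $v^2=0$, and we obtain an affine plane. If $b=0$, then $B=\hh$, $\fr=\epsilon\hh$, and $\mathcal E$ is the tangent bundle of $S^2$. This is the description of $V(f)$ in~\cite[Theorem 5.2]{GST}.
\end{example}

\begin{example}
The Clifford algebra $\rr_n=C\ell(0,n)$, with Clifford conjugation, is a product of one or two copies of some $M_m(\kk)$, with conjugate transposition. In $M_m(\kk)$ we have $\fa=pAp$, where $p$ is the orthogonal projection onto the orthogonal complement of the columns of $a$ and $b$. So $\fr=0$ and $B=M_k(\kk)$, with $k=m-\operatorname{rank}(a\,|\,b)$. A nonempty zero set on a sphere is therefore a product of one or two manifolds of the form
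\[O(k)/U(k/2),\qquad\bigsqcup_{j=0}^k\mathrm{Gr}_j(\cc^k),\qquad Sp(k)/U(k),\]
for $\kk=\rr,\cc,\hh$, respectively.
\end{example}

\begin{example}
Let $A=M_2(\dq)$, with conjugate transposition and matrix units $E_{jk}$. Consider $f(x)=(x-i)\epsilon E_{11}$ on $\s_A$. Then $\fa=\hh E_{22}+\epsilon M_2(\hh)$, $\fr=\epsilon M_2(\hh)$ and $B=\hh$. The zeros form a vector bundle of rank $6$ over $S^2$.
\end{example}

\section{Zeros of conjugate functions}\label{sec:conj}

Theorem~\ref{thm:main}, applied to $w^c$, describes $V(f^c)$ over every algebra. Over $\dq$, this set meets the same spheres as $V(f)$. We now ask how far that property extends.

\begin{definition}
The algebra $A$ is \emph{balanced} if, for every slice function $f$, the sets $V(f)$ and $V(f^c)$ meet the same spheres.
\end{definition}

If $a=-Jb$, then $a^c+Kb^c=0$ is equivalent to $Jb=-bK$. So $A$ is balanced if, and only if,
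\begin{equation}\label{eq:balanced}
\s_A\,b=b\,\s_A\qquad\text{for all }b\in A .
\end{equation}
By conjugation, it suffices to check one inclusion for all $b$. Consider the following *-algebras, in which $\cc$ and $\hh$ carry their usual conjugations.
\begin{itemize}
\item[(a)] $\hh[\epsilon]/(\epsilon^m)$, where $\epsilon$ is central and self-adjoint and $m\geq1$.
\item[(b)] The algebra generated by $\cc$ and a skew element $\eta$, subject to $\eta i=-i\eta$ and $\eta^m=0$, where $m\ge2$.
\item[(c)] The algebra $\cc\oplus M\oplus\cc s$, or its quotient by $\cc s$. Here $M\neq0$ is a complex space with a nondegenerate Hermitian form $h$, linear in the first variable. For $y,y'\in M$ we set $y^c=-y$, $yi=-iy$ and $yy'=h(y,y')s$. The element $s$ is central and self-adjoint, with $sM=0$ and $s^2=0$.
\end{itemize}

\begin{theorem}\label{thm:conj}
An associative algebra $A$ is balanced if, and only if, it is a product of *-algebras each of which either has only central imaginary units or is of type (a), (b) or (c).
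\end{theorem}

\begin{proof}
Condition~\eqref{eq:balanced} can be checked factor by factor, and it is obvious when all imaginary units are central. So we assume that $A$ is not a product of two nonzero *-algebras and that some $J\in\s_A$ is not central. Let $A=A_0\oplus A_1$ be the grading into elements commuting with $J$ (even) and anticommuting with $J$ (odd). We show that being balanced and being of type (a), (b) or (c) are both equivalent to the following property:
\begin{itemize}
\item[$(*)$] $A$ is local, $A_1\subseteq A^-$, and for all $x\in A_0$, $y\in A_1$ we have $x\in yA_1$ or $y\in xA_1$.
\end{itemize}
Note that, for $I\in\s_A$ and $g$ invertible, $g^{-1}Ig\in\s_A$ exactly when $I$ commutes with $gg^c$.

\emph{Step 1: $(*)$ implies that $A$ is balanced.} Self-adjoint elements are even, so all conjugates of $J$ lie in $\s_A$. By $(*)$, any $b$ can be written as $b'g$, with $b'$ homogeneous and $g\in1+A_1$. Since $g+JgJ^{-1}=2$ and $A$ is local, $g$ is invertible. Thus $Jb=\pm b\,g^{-1}Jg\in b\,\s_A$. For any other $I\in\s_A$, one of the elements $k=J\pm I$ is invertible, and then $I=\pm k^{-1}Jk$. Hence $Ib=\pm k^{-1}J(kb)\in b\,\s_A$.

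\emph{Step 2: if $A$ is balanced, then $(*)$ holds.} Let $I\in\s_A$. Applying~\eqref{eq:balanced} to $1+th$, for small real $t$, we see that $I$ commutes with every self-adjoint $h$. Since $A_1^c=A_1$, this gives $A_1\subseteq A^-$. For an idempotent $q$, condition~\eqref{eq:balanced} gives $Iq=qIq=qI$. So $I$ also commutes with every $m$ in $qA(1-q)$ or in $(1-q)Aq$, because $q+m$ is idempotent.

As $J$ is not central, there are a primitive idempotent $q$ and a nonzero odd $y\in qAq$. Given $m\in qA(1-q)$, choose $K\in\s_A$ with $J(y+m)=(y+m)K$. Separating the Peirce components, we get $y(J+K)=0$ and $(J-K)m=0$. So $q(J+K)$ is not invertible in the local algebra $qAq$. Then $q(J-K)$ is invertible there, and $m=0$. In the same way, $(1-q)Aq=0$. Thus $q$ is central. Since $y=-y^c$ lies in $qA\cap q^cA$, we have $q=q^c$. Hence $q=1$ and $A$ is local.

Finally, let $b=x+y$ with $x$ even and $y$ odd. Then $x-y=JbJ^{-1}\in bA$, so $x=bg$ and $y=b(1-g)$ for some $g$. One of $g$ and $1-g$ is invertible, so $y\in xA$ or $x\in yA$. Taking homogeneous parts gives $(*)$.

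\emph{Step 3: the algebras satisfying $(*)$.} Types (a), (b), (c) satisfy $(*)$ with $J=i$, by inspection. Conversely, assume $(*)$. Since odd elements are skew, $xy=yx^c$ for all even $x$ and odd $y$.

Suppose first that some odd $y$ is invertible. Then $x\mapsto x^c=y^{-1}xy$ is an automorphism of $A_0$, so $A_0$ is commutative. We have $A_0=R\oplus RJ$, where the self-adjoint part $R$ is central in $A$, and $A_1=A_0y$. The division algebra $A_{ss}$ is not commutative, so it is $\hh$. Thus $R$ has residue field $\rr$, and we can rescale $y$ so that $y^2=-1$. Hence $A=\hh\otimes R$. By $(*)$, the ideals of $R$ are totally ordered, and $A$ is of type (a).

Otherwise $A_1\subseteq\rad A$, and $A_0=\cc\oplus\fm$ with $\cc=\rr+\rr J$ and $\fm$ nilpotent. Put $M=A_1/\fm A_1$, and call the elements of $A_1\setminus\fm A_1$ generators. By $(*)$, we have $\fm=yA_1$ for every generator $y$. If $\dim_\cc M=1$, then $A_1=A_0y$ and $\fm=A_0y^2$, so $A$ is of type (b). If $\fm=0$, then $A$ is the quotient algebra in (c).

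In the remaining case, multiplication induces a sesquilinear map $M\times M\to\fm/\fm^2$. Its composition with any nonzero linear functional is nondegenerate. A pencil of complex matrices always contains a singular one, so $\fm/\fm^2$ is a line. It is spanned by the class of a self-adjoint element $s$. For odd elements, $(yy')y''=(y''y')y$. Hence $\fm A_1=\fm y$ for every generator $y$, and $\fm A_1/\fm^2A_1$ has dimension at most one. As $\dim_\cc M\ge2$, some generator $y$ has $sy\in\fm^2A_1$. Therefore $\fm A_1=\fm^2A_1$, which forces $\fm A_1=0$ and $\fm^2=0$. So $A$ is of type (c).
\end{proof}

We do not classify the nonassociative balanced algebras. The next example shows that two nilpotent parameters already destroy the property.

\begin{example}
Over $A=\hh[\epsilon_1,\epsilon_2]/(\epsilon_1,\epsilon_2)^2$, let $b=\epsilon_1+\epsilon_2j$ and $f(x)=(x-i)b$. Then $f(i)=0$, but $f^c$ has no zero in $\s_A$. Indeed, $ib=bK$ would force the class of $K$ in $\hh$ to equal both $i$ and $-i$.
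\end{example}

\section{Zeros of slice regular functions}\label{sec:regular}

Let $f$ be slice regular on $\Omega_D$, with stem function $F$. The spheres that carry zeros of $f$ are indexed by
\[\Sigma(f):=\{z\in D:Z(F(z))\ne\emptyset\}=\{z\in D:L(F(z))\ne\emptyset\},\]
where the equality comes from Theorem~\ref{thm:main}. Real points count as spheres. Over $\dq$, discreteness is proven in~\cite[Section 7]{GST} by means of the primal part of $f$. We first determine exactly over which algebras it holds.

\begin{theorem}\label{thm:discrete}
The following properties of $A$ are equivalent.
\begin{enumerate}
\item For every slice regular $f\not\equiv0$ on a slice domain $\Omega_D$, the set $\Sigma(f)$ is closed and discrete in $D$.
\item Every nonzero polynomial of degree $d$ has zeros on at most $d$ spheres.
\item No *-subalgebra of $A$ is isomorphic to $\sh$.
\item The set $\s_{A_{ss}}$ is compact.
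\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $A$ contains $\sh=M_2(\rr)$, and let $f(x)=xE_{11}+E_{21}$. For $\beta\ne0$, consider the real matrix $u$ that maps the column $(\alpha,1)$ to $(\beta,0)$, and $(\beta,0)$ to $-(\alpha,1)$. It has trace zero, so it is skew, and it lies in $L(F(\alpha+\iota\beta))$. Hence $\Sigma(f)=\cc\setminus\rr$. Thus each of 1 and 2 implies 3. Lemma~\ref{lem:split} shows that 3 implies 4.

Now assume 4. The ideals $\fn_0=A$, $\fn_{k+1}=(\rad A)\fn_k$ decrease to zero. Refine this chain to a chain of subspaces $A=M_0\supset\dots\supset M_m=0$, stable under all $\lambda_J$ with $J\in\s_A$, whose quotients are irreducible under these operators. Let $M$ be one of the quotients, and let $X\subset SL(M)$ be the set of complex structures induced by the $\lambda_J$. We claim that $X$ preserves a Euclidean scalar product on $M$.

The set $X$ is bounded, because the action of $\lambda_J$ on $\fn_k/\fn_{k+1}$ depends linearly on the class of $J$ in $A_{ss}$. Moreover, $\lambda_J\lambda_K\lambda_J^{-1}=\lambda_{-JKJ}$ and $-JKJ\in\s_A$. So the group $\mathcal G$ generated by $X$ normalizes $X$. Suppose that $g_n\in\mathcal G$ and $\|g_n\|\to\infty$ in some operator norm. Since $\det g_n=1$, we have $\|g_n^{-1}\|\ge1$. Passing to a subsequence, let
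\[g_n/\|g_n\|\to y\ne0,\qquad g_n^{-1}/\|g_n^{-1}\|\to y'\ne0 .\]
For each fixed product $\xi$ of elements of $X$, the sequence $g_n\xi g_n^{-1}$ is bounded, whence $y\xi y'=0$. By irreducibility, the subspaces $\xi y'M$ span $M$. So $y=0$, a contradiction. Thus $\mathcal G$ has compact closure, and the claim follows by averaging.

Let $f\not\equiv0$ be slice regular on a slice domain. Take the largest $k$ with $F(D)\subseteq(M_k)_\cc$. Let $G=G_1+\iota G_2\not\equiv0$ be the induced stem function with values in $(M_k/M_{k+1})_\cc$. Extending the invariant scalar product bilinearly, we obtain a holomorphic function
\[\varphi=(G,G)=|G_1|^2-|G_2|^2+2\iota(G_1,G_2).\]
On $D\cap\rr$ it equals $|G_1|^2$, so $\varphi\not\equiv0$. At a point of $\Sigma(f)$ we have $G_1=-\xi G_2$ for an orthogonal complex structure $\xi\in X$, so $\varphi$ vanishes there. This proves 1. If $f$ is a polynomial of degree $d$, then $\varphi$ is a real polynomial of degree at most $2d$, nonnegative on $\rr$. Its real roots are multiple and its other roots come in conjugate pairs. This proves 2.
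\end{proof}

The theorem applies, for instance, to $\dq$, to the dual octonions, and to the Clifford algebra of any nonzero negative semidefinite form.

Conversely, over every algebra, the pieces found in Theorem~\ref{thm:main} can be prescribed freely on a locally finite family of spheres. Interpolation on discrete sets and the realization of adapted sets are treated in~\cite{BW}. Here arbitrary pieces are allowed.

\begin{theorem}\label{thm:realize}
Let $D$ be open, and let $\Lambda\subset D$ be closed, discrete and invariant under conjugation. For $z\in\Lambda$ choose $w_z\in A_\cc$, with $w_{\bar z}=\overline{w_z}$ and with $w_z=0$ if $z$ is real. Then there is a slice regular function $f$ on $\Omega_D$ with
\[V(f)=\bigcup_{z=\alpha+\iota\beta\in\Lambda}\big(\alpha+\beta Z(w_z)\big).\]
\end{theorem}

\begin{proof}
If $w$ is invertible, then $(J+\iota)w\neq0$ for all $J\in\s_A$, so $Z(w)=\emptyset$. It therefore suffices to find a holomorphic stem function $F$ that equals $w_z$ on $\Lambda$ and is invertible elsewhere. The involution plays no role in this problem.

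Any conjugation-symmetric values on $\Lambda$ are taken by a holomorphic stem function. Indeed, if $G$ is given by the classical interpolation theorem, we may take $\frac12(G(z)+\overline{G(\bar z)})$. Invertibility can be checked modulo the radical, so the component of $F$ along $\rad A$ may be interpolated in this way. We are reduced to the case of a simple algebra $C$.

The algebra $C_\cc$ is a product of one or two complex matrix or octonion algebras. Say that a complex octonion has rank $0$ if it is zero, rank $2$ if it is invertible, and rank $1$ otherwise. We claim that, if $w,d\in C_\cc$ have the same rank in each factor, then $w=(gd)h$ with $g,h$ invertible. Only octonions of rank $1$ require a proof. By (O), there is a nonzero $y\in\oo_\cc d\cap w\,\oo_\cc$. The solutions of $gd=y$ form a nonzero coset of a maximal isotropic subspace. The norm is not constant on such a coset, so some solution $g$ is invertible. Likewise $y=wh^{-1}$ for an invertible $h$, which proves the claim.

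We choose a commutative associative subalgebra $T\subseteq C$. In $M_n(\rr)$ we take the diagonal matrices, and in $M_n(\cc)$ or $M_n(\hh)$ the complex diagonal matrices. In an octonion algebra we take the subalgebra generated by the center and a pure element of norm $1$. Then $T_\cc$ has a basis of orthogonal idempotents $d_1,\dots,d_r$, primitive in $C_\cc$, with sum $1$.

For each $z\in\Lambda$ with $\operatorname{Im}z\ge0$, choose $t_z\in T_\cc$ with the same ranks as $w_z$. By the Weierstrass theorem, there is a holomorphic function $\phi_j$ on $D$ that vanishes exactly at those of these points where $t_zd_j=0$. Put
\[\Delta_0=\sum_j\phi_jd_j,\qquad\Delta(z)=\Delta_0(z)\,\overline{\Delta_0(\bar z)} .\]
Then $\Delta$ is a holomorphic stem function. It is invertible off $\Lambda$ and zero on $\Lambda\cap\rr$. At each $z\in\Lambda$ with $\operatorname{Im}z>0$ it has the same ranks as $w_z$, so $w_z=(g_z\Delta(z))h_z$ with $g_z,h_z$ invertible. An invertible element $g$ has a logarithm in $\cc[g]$. By interpolation, there are holomorphic stem functions $G,H$ with $\exp G(z)=g_z$ and $\exp H(z)=h_z$ at these points. The function $F=((\exp G)\Delta)\exp H$ has the required properties.
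\end{proof}

Together with Theorem~\ref{thm:main}, which describes the sets $Z(w)$, the last two theorems give a complete characterization.

\begin{corollary}
Suppose that no *-subalgebra of $A$ is isomorphic to $\sh$, and let $\Omega_D$ be a slice domain. A proper subset of $\Omega_D$ is the zero set of a slice regular function if, and only if, the spheres it meets are indexed by a closed discrete subset of $D$ and it meets each nonreal sphere $\alpha+\beta\s_A$ in a set of the form $\alpha+\beta Z(w)$.
\end{corollary}

For the remaining algebras we do not give a converse of this kind. The linear criterion does, however, limit the ways in which discreteness can fail.

\begin{theorem}\label{thm:dichotomy}
Let $f$ be slice regular on a slice domain $\Omega_D$. There is a real analytic function on $D$, not identically zero, whose zero set $\Gamma$ satisfies either $\Sigma(f)\supseteq D\setminus\Gamma$ or $\Sigma(f)\subseteq\Gamma$. In the second case, if $A$ is associative, then $\Sigma(f)$ is closed and discrete in $D$.
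\end{theorem}

\begin{proof}
The linear system defining $L(F(z))$ has real analytic coefficients. It is solvable exactly when its matrix and its augmented matrix have the same rank. Hence $\Sigma(f)$ is semianalytic. Both ranks attain their maximal values outside a set $\Gamma$ of the stated kind. The two cases correspond to these values being equal or different.

Let $A$ be associative, and suppose that $\Sigma(f)$ has an accumulation point in $D$. It suffices to show that $\Sigma(f)$ has interior points. By the curve selection lemma~\cite{Lo}, it contains a nonconstant real analytic arc $\gamma$. Passing to a subarc, we may assume that $\gamma'(0)\ne0$ and that the rank of the system is constant along $\gamma$. Near $t=0$ there is then a real analytic solution $u(t)\in L(F(\gamma(t)))$ with $u(0)\in\s_A$. For small real $t$, the element $I(t)=\rho(u(t))$ satisfies
\[I(t)^c=-I(t),\qquad I(t)^2=-1,\qquad(I(t)+\iota)F(\gamma(t))=0 .\]
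Extend $\gamma$ and $I$ holomorphically, with values in $\cc$ and $A_\cc$. The three identities persist for small complex $t$.

Write $I(t)=X+\iota Y$ with $X,Y\in A^-$. Then $Y$ is small, and $XY=-YX$ by the second identity. The element $u'=(1+Y)^{-1}X$ of $A$ is skew, because
\[u'^c=-X(1-Y)^{-1}=-(1+Y)^{-1}X .\]
Multiplying the third identity on the left by $(1+Y)^{-1}$, we get $(u'+\iota)F(\gamma(t))=0$. So $\gamma(t)\in\Sigma(f)$ for all small complex $t$, and these points fill a neighborhood of $\gamma(0)$.
\end{proof}

Our last example shows that associativity is needed in this theorem.

\begin{example}
Let $C$ be the split octonion algebra, with involution $\kappa$ and a basis $c_1,\dots,c_8$. Choose anticommuting pure elements $i,l\in C$ with $i^2=-1$ and $l^2=1$. Over the algebra $A=C\otimes\rr[\epsilon_1,\dots,\epsilon_8]/(\epsilon_1,\dots,\epsilon_8)^2$, consider the quadratic polynomial $f$ induced by
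\[F(z)=\sum_{k=1}^8\epsilon_k\,q(z)c_k,\qquad q(z)=2z+(1-z^2)i+(1+z^2)l .\]
The octonion $q(z)$ is nonzero and has norm zero. Let $J\in\s_A$ have class $J_1\in\s_C$. By (O), we have $(J+\iota)F(z)=0$ if, and only if, $q(z)\in\cc(\iota-J_1)$. This means that $z\neq0$ and
\[J_1=\frac{(1-z^2)i+(1+z^2)l}{2\iota z}.\]
The right-hand side is pure of norm $1$, and it lies in $C$ exactly when $z\in\iota\rr$. Hence $\Sigma(f)=\iota\rr\setminus\{0\}$, which is neither discrete nor dense.
\end{example}

\begin{thebibliography}{99}

\bibitem{BW} C.~Bisi and J.~Winkelmann, \emph{Slice regular functions on alternative *-algebras: prescribing zeroes and values on discrete sets and related extension problems}, arXiv:2609.06160.

\bibitem{BS} F.~van der Blij and T.~A.~Springer, \emph{Octaves and triality}, Nieuw Arch. Wisk. (3) 8 (1960), 158--169.

\bibitem{GST} G.~Gentili, C.~Stoppato and T.~Trinci, \emph{Zeros of slice functions and polynomials over dual quaternions}, Trans. Amer. Math. Soc. 374 (2021), 5509--5544.

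\bibitem{GS} G.~Gentili and D.~C.~Struppa, \emph{A new theory of regular functions of a quaternionic variable}, Adv. Math. 216 (2007), 279--301.

\bibitem{GP} R.~Ghiloni and A.~Perotti, \emph{Slice regular functions on real alternative algebras}, Adv. Math. 226 (2011), 1662--1691.

\bibitem{GPS} R.~Ghiloni, A.~Perotti and C.~Stoppato, \emph{The algebra of slice functions}, Trans. Amer. Math. Soc. 369 (2017), 4725--4762.

\bibitem{KMRT} M.-A.~Knus, A.~Merkurjev, M.~Rost and J.-P.~Tignol, \emph{The Book of Involutions}, American Mathematical Society, 1998.

\bibitem{LSSS} Z.~Li, H.-P.~Schr\"ocker, M.~Skopenkov and D.~F.~Scharler, \emph{Motion polynomials admitting a factorization with linear factors}, arXiv:2209.02306.

\bibitem{Lo} S.~{\L}ojasiewicz, \emph{Ensembles semi-analytiques}, IH\'ES lecture notes, 1965.

\bibitem{Mo} S.~Mongodi, \emph{The twistor space of a real associative algebra: incidence geometry, semisimple classification and slice-regular functions}, arXiv:1907.00876.

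\bibitem{Sch} R.~D.~Schafer, \emph{An Introduction to Nonassociative Algebras}, Academic Press, 1966.

\bibitem{ZSSS} K.~A.~Zhevlakov, A.~M.~Slin'ko, I.~P.~Shestakov and A.~I.~Shirshov, \emph{Rings That Are Nearly Associative}, Academic Press, 1982.

\end{thebibliography}

\end{document}
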